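\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mub}{\bar{\mu}}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title{Products of sines which tend to zero, or to infinity, almost everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For integers $0<a_1<a_2<\cdots$, let $P_N(\alpha)=\prod_{r=1}^N|2\sin\pi a_r\alpha|$. A question of Erd\H{o}s and Szekeres asks whether every such sequence satisfies $\liminf P_N(\alpha)=0$ and $\limsup P_N(\alpha)=\infty$ for almost all $\alpha$. We show that both assertions are false. There is a sequence for which $P_N(\alpha)\to0$ almost everywhere, and another for which $P_N(\alpha)\to\infty$ almost everywhere, in both cases faster than any power of $N$.
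\end{abstract}

\centerline{\begin{minipage}{130mm}
{\em Keywords:} Trigonometric product, metric number theory, dilated functions, Riesz product, Jacobi symbol, distribution of divisors.\\
{\em MSC 2020:} 11K06, 42A55, 11N25
\end{minipage}}

\section{Introduction}

Let $0<a_1<a_2<\cdots$ be integers. This paper concerns the behaviour of
$$P_N(\alpha)=\prod_{r=1}^N|2\sin\pi a_r\alpha|$$
for Lebesgue almost every $\alpha$. Such products were considered by Erd\H{o}s and Szekeres \cite{ES} in 1959. For $a_r=r$ they observed that
\begin{equation}\label{eq:osc}
\liminf_{N\to\infty}P_N(\alpha)=0\quad\text{and}\quad\limsup_{N\to\infty}P_N(\alpha)=\infty
\end{equation}
for almost all $\alpha$, and they asked whether this is a general fact.\footnote{We paraphrase the question, and have not been able to check it against the original text.}

\begin{question*}
Does \eqref{eq:osc} hold for almost all $\alpha$, whatever the increasing sequence $(a_r)$?
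\end{question*}

The known cases point towards a positive answer. For $a_r=r$, Lubinsky \cite{Lub} gave almost sure estimates for the size of the oscillations. Grepstad, Kaltenb\"ock and Neum\"uller \cite{GKN} showed that the golden mean is an exception to \eqref{eq:osc}, so a null set has to be allowed. For random subsequences of the integers, Aistleitner, Larcher, Pillichshammer, Saad Eddin and Tichy \cite{ALPST} proved a law of the iterated logarithm for $\log P_N$. Moreover, $\log P_N$ has mean zero for every sequence, and by a theorem of Konyagin \cite{Kon} no trigonometric series can diverge to $+\infty$ on a set of positive measure. The closest work on general sequences, such as that of Bourgain and Chang \cite{BC}, deals with the maximum of $P_N$. We know of no earlier sequence for which \eqref{eq:osc} fails on a set of positive measure.

Our main result is that each half of \eqref{eq:osc} can fail almost everywhere.

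\begin{thm}\label{thm:main}
There is a strictly increasing sequence of positive integers such that, for almost every $\alpha$ and all $N\geq N_0(\alpha)$,
$$P_N(\alpha)\leq\exp\big(-e^{\sqrt{\log N}}\big).$$
There is another such sequence for which, for almost every $\alpha$ and all $N\geq N_0(\alpha)$,
$$P_N(\alpha)\geq\exp\big(e^{\sqrt{\log N}}\big).$$
\end{thm}

In particular, Konyagin's theorem does not extend to sums of dilates of the function
\begin{equation}\label{eq:f}
f(y):=-\log|2\sin\pi y|=\sum_{h=1}^\infty\frac{\cos2\pi hy}{h}.
\end{equation}

The sequences are built from finite blocks. Within a block, $\sum f(a_r\alpha)$ should grow by a large factor without first becoming very negative, except on a set of small measure. We arrange this by making all partial sums of the block close to positive multiples of a single function $\Omega$, which has mean zero but is positive with probability close to one. Two obstacles have to be overcome. First, the same frequencies must be used over and over again. This is possible because of the harmonics in \eqref{eq:f}, since an integer with many divisors is a harmonic of many different frequencies. Second, the multiples of $\Omega$ must grow exponentially, although no integer may be repeated. For this we show that certain polynomials involving Jacobi symbols are close in $L^1$ to polynomials with coefficients $0$ and $1$, over an exponentially long range of amplitudes.

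The paper is organized as follows. Section \ref{sec:prelim} contains notation and the statement about a single block. The two obstacles are dealt with in Sections \ref{sec:div} and \ref{sec:poly}. In Section \ref{sec:decomp} we construct the block and split its partial sums into a main term and an error term, which are estimated in Sections \ref{sec:main} and \ref{sec:error}. The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:proof}, and Section \ref{sec:remarks} mentions what is left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\begin{itemize}
\item We write $\TT=\RR/\ZZ$ and $e(y)=\exp(2\pi\sqrt{-1}\,y)$, and $\|y\|$ is the distance from $y$ to $\ZZ$. Tori carry their Haar probability measure, which is preserved by $x\mapsto mx$ for integers $m\geq1$. Infinite series of functions are understood in $L^2$.
\item The constants in $O(\cdot)$ and $\ll$ are absolute, and $c$ denotes a positive absolute constant which may change from line to line.
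\item $F_L(y)=\sum_{|h|<L}(1-|h|/L)e(hy)$ is the Fej\'er kernel. Thus $0\leq F_L\leq L$, $\int F_L=1$, and the integral of $F_L$ over $\|y\|>u/L$ is $O(1/u)$.
\item $D_L(y)=\min(L,\|y\|^{-1})$. Then $\|D_L\|_1\ll\log L$ for $L\geq2$, and $\sum_{h\in I}e(hy)\ll D_L(y)$ for every interval $I\subset[-L,L]$.
\item An integer vector is \emph{primitive} if its coordinates have greatest common divisor $1$.
\end{itemize}

\subsection{Some known results}

Besides Hoeffding's inequality and the prime number theorem (also modulo $4$) with error $O(xe^{-c\sqrt{\log x}})$, we need the following two facts.

The Rudin--Shapiro signs $\rho_0,\rho_1,\ldots\in\{\pm1\}$ satisfy
\begin{equation}\label{eq:RS}
\Big|\sum_{i\in I}\rho_ie(iz)\Big|\leq C_0|I|^{1/2}
\end{equation}
for all $z$ and all finite intervals $I$ of non-negative integers, where $C_0\geq 1$ is absolute. For dyadic intervals this is the classical bound for the Rudin--Shapiro polynomials \cite{Rud}, and any interval is a disjoint union of dyadic ones with at most two of each length.

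\begin{thm}[Kubilius, see \cite{Ten}]\label{thm:kub}
Let $x\geq y\geq2$, and choose an integer $m\in[1,x]$ uniformly at random. The law of the set of primes $p\leq y$ dividing $m$ is within $O(e^{-c\log x/\log y})$, in total variation, of the law of a random set containing each prime $p\leq y$ independently with probability $1/p$.
\end{thm}

We also record a simple observation. If functions $G_m\in L^2$ on a torus have only primitive frequencies, then the functions $G_m(mx)$ have disjoint spectra. Hence
\begin{equation}\label{eq:orth}
\Big\|\sum_mG_m(m\,\cdot)\Big\|_2^2=\sum_m\|G_m\|_2^2.
\end{equation}

\subsection{A single block}

We construct the blocks on a torus of high dimension, where the frequencies are ordered by a linear form. They are moved to the circle in Section \ref{sec:proof}.

\begin{prop}\label{prop:block}
Let $\eps\in\{\pm1\}$, let $C$ be sufficiently large, and put $k=\lfloor(\log C)^{50/51}\rfloor$ and $s=\lfloor k^{1/10}\rfloor$. There are a set $\cA\subset\ZZ^{2s+1}$ with $|\cA|\leq\exp(O(k^2))$ and a vector $\lambda\in\ZZ^{2s+1}$ with $\lambda\cdot\nu>0$ for all $\nu\in\cA$, such that the following holds. List $\cA$ in any order for which $\lambda\cdot\nu$ is non-decreasing. Then, for all $x\in\TT^{2s+1}$ outside a set of measure $O(k^{-1/30})$,
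$$\eps\sum_{\nu\in\cJ}f(\nu\cdot x)>-C\quad\text{for every initial segment $\cJ$ of $\cA$,}$$
and
$$\eps\sum_{\nu\in\cA}f(\nu\cdot x)>2Ce^{k/100}.$$
\end{prop}

Until this proposition is proved, we fix $\eps$, $C$, $k$ and $s$ as above, and $o(\cdot)$ refers to $C\to\infty$. We put
$$n=k^{20},\qquad W=k/50,\qquad X=\lfloor e^{k^2}\rfloor,\qquad\Delta=s^{2/3},\qquad A=\lceil30ns\log k\rceil.$$
A quantity is called \emph{negligible} if it is $O(\exp(-ck^{1/50}))$. For example, $e^{-c\Delta}$ and $\exp(-cs^{1/3})$ are negligible.

\section{Properties of a set of divisors}\label{sec:div}

The aim of this section is to find a set $\cD$ such that the divisors in $\cD$ of an integer are, on average, very evenly spread on the logarithmic scale.

Let $\cP$ be the set of primes with $k^{1/4}<\log p\leq k$, and let
$$\Lambda:=\sum_{p\in\cP}\frac1{p-1}=\frac34\log k+o(1).$$
Put $\ell=10^4$, $J=\lceil k^{1/100}\rceil$ and $j=\ell J-\ell$. Let $\cD$ be the set of products of $j$ distinct primes from $\cP$. Choosing the primes one at a time, we see that
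\begin{equation}\label{eq:Z}
Z:=\sum_{d\in\cD}\frac1d\geq\frac1{j!}\Big(\Lambda-O\big(je^{-k^{1/4}}\big)\Big)^j\gg\frac{\Lambda^j}{j!}.
\end{equation}
Let $\omega(m)$ be the number of primes in $\cP$ dividing $m$, and $g(m)=2^{\omega(m)}$. Then $m$ has at most $g(m)$ divisors in $\cD$, and
\begin{equation}\label{eq:g}
\sum_{m\leq x}g(m)^4\leq x\prod_{p\in\cP}\Big(1+\frac{15}p\Big)\ll k^{12}x.
\end{equation}

Given a real number $v$, we define
\begin{gather*}
a(d):=\lfloor n(\log d-v)\rfloor,\qquad\mub:=\sum_{d\in\cD,\ a(d)=0}\frac1d,\\
\mu_m(a):=\#\{d\in\cD:\ d\mid m,\ a(d)=a\},\\
\eta(m):=\min\bigg(\sum_{a=0}^{A-1}|\mu_m(a+1)-\mu_m(a)|,\ \ \mu_m(0)+\frac{\sqrt W}{n}\sum_{a=0}^A\mu_m(a)\bigg).
\end{gather*}
Note that $\mub$ is the mean value of $\mu_m(0)$, and that $\eta(m)\leq2g(m)$.

\begin{lem}\label{lem:div}
There is a $v\in[0,jk]$ such that $\mub\geq Z/(nk^2)$ and
$$\sum_{m\leq x}\eta(m)\ll\mub k^{-1/7}x\qquad\text{for all }x\geq e^{k^2/2}.$$
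\end{lem}

\begin{proof}
The quantities involved depend only on the set of primes in $\cP$ dividing $m$. We first take this set to be random, containing each $p\in\cP$ independently with probability $1/p$, and write $\EE$ for the expectation. Put $\delta=1/n$, and let $\mu(u)$ be the number of $d\in\cD$ with $d\mid m$ and $u\leq\log d<u+\delta$. We claim that
\begin{align}
\int_\RR\EE\big[\mathbf 1_{\omega\geq j+\ell}\,|\mu(u+\delta)-\mu(u)|\big]\,du&\ll Z\delta^2k^{-1/4},\label{eq:good}\\
\int_\RR\EE\big[\mathbf 1_{\omega<j+\ell}\,\mu(u)\big]\,du&\ll Z\delta k^{-3/4}(\log k)^\ell.\label{eq:bad}
\end{align}

Let $\pi$ be the probability measure with mass $1/(\Lambda(p-1))$ at $\log p$ for $p\in\cP$. A given set $E\subset\cP$ occurs with probability $\ll e^{-\Lambda}\prod_{p\in E}(p-1)^{-1}$. So the expectation of a non-negative quantity over the event $\omega=j+h$ is $\ll e^{-\Lambda}\Lambda^{j+h}/(j+h)!$ times its expectation when the logarithms of the primes are replaced by $j+h$ independent samples from $\pi$. (Divisors are then counted as $j$-element sets of indices.) By \eqref{eq:Z},
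\begin{equation}\label{eq:poisson}
e^{-\Lambda}\frac{\Lambda^{j+h}}{(j+h)!}\binom{j+h}h\ll Ze^{-\Lambda}\frac{\Lambda^h}{h!}.
\end{equation}
As $\int\mu(u)\,du=\delta\binom{j+h}h$, summation over $0\leq h<\ell$ gives \eqref{eq:bad}.

Now let $h\geq\ell$. Describing a divisor by the $h$ primes it omits, we get
$$\int_\RR|\mu(u+\delta)-\mu(u)|\,du=\binom{j+h}h\|\kappa*\varphi\|_1,\qquad\varphi=\mathbf 1_{[0,\delta)}-\mathbf 1_{[\delta,2\delta)},$$
where $\kappa$ is the law, given the samples, of the sum of $h$ of them chosen uniformly without replacement. To make such a choice, one may first pick $h-\ell$ samples, then split the remaining $\ell J$ at random into $\ell$ groups of size $J$, and finally pick one from each group. Thus $\kappa$ is an average of translates of measures $\pi_1*\cdots*\pi_\ell$, where the $\pi_i$ are independent empirical measures of $J$ samples each. By telescoping,
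$$\pi_1*\cdots*\pi_\ell=(\pi_1-\pi)*\cdots*(\pi_\ell-\pi)+\pi*\kappa',$$
where $\kappa'$ is a signed measure of norm at most $2^\ell$.

At each frequency, the Fourier transform of $\pi_i-\pi$ has mean square at most $1/J$. By the Cauchy--Schwarz inequality on $[0,\ell k+1]$ and Plancherel's theorem, the convolution of the first term with $\varphi$ therefore has expected $L^1$ norm $\ll k^{1/2}J^{-\ell/2}\leq k^{-49}\leq\delta^2k^{-1/4}$. For the second term, let $\varpi(u)=1/(\Lambda u)$ on $(k^{1/4},k]$ and $\varpi(u)=0$ elsewhere. This function has total variation $O(k^{-1/4})$, and the prime number theorem gives $\pi(I)=\int_I\varpi+O(e^{-ck^{1/8}})$ for all intervals $I$. Hence
$$\|\pi*\varphi\|_1\leq\|\varpi*\varphi\|_1+O\big(ke^{-ck^{1/8}}\big)\ll\delta^2k^{-1/4}.$$
Summing over $h\geq\ell$ by means of \eqref{eq:poisson}, we obtain \eqref{eq:good}.

We have $\mu_m(a)=\mu(v+a\delta)$. Use the first expression in the definition of $\eta$ when $\omega\geq j+\ell$, and the second one otherwise. Since $A\delta\ll s\log k$, the bounds \eqref{eq:good} and \eqref{eq:bad} give
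$$\int_\RR\EE\eta\,dv\ll Z\delta sk^{-1/4}(\log k)^{\ell+1}=o\big(Z\delta k^{-1/7}\big).$$
On the other hand, $\int_0^{jk}\mub\,dv=Z\delta$ and $jk=o(k^2)$. It follows that
$$\mub\geq k^{1/7}\EE\eta+Z\delta k^{-2}$$
for some $v\in[0,jk]$. For this $v$ we have, by \eqref{eq:Z},
\begin{equation}\label{eq:mub}
1/\mub\leq\exp\big(O(k^{1/100}\log k)\big).
\end{equation}
Finally, the mean square of $\eta$ is $O(k^{12})$, both in the random model and over $m\leq x$. By Theorem \ref{thm:kub} and the Cauchy--Schwarz inequality, the mean of $\eta$ over $m\leq x$ is thus $\EE\eta+O(e^{-ck})$ when $x\geq e^{k^2/2}$. In view of \eqref{eq:mub}, this completes the proof.
\end{proof}

We fix this $v$ from now on. By \eqref{eq:mub}, \emph{a negligible quantity stays negligible when multiplied by fixed powers of $k$ and $1/\mub$}. This will be used without further mention. Define $M$ by
\begin{equation}\label{eq:M}
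C=Me^v\mub s\,\frac nW.
\end{equation}
Since $v\ll k^{101/100}$ and $\mub\leq Z\leq e^\Lambda$, we have $\log M\sim k^{51/50}$.

\section{A family of trigonometric polynomials}\label{sec:poly}

\subsection{Jacobi symbols}

Let $\chi_q$ denote the Jacobi symbol modulo $q$. Random selection with Fej\'er weights is a familiar device in this subject (see e.g.\ \cite{BC}). In the next lemma, all integers with the same Legendre symbols share one random variable, and this makes the error much smaller.

\begin{lem}\label{lem:round}
Let $q$ be a product of $l\geq1$ distinct primes $p\equiv1\pmod4$, all greater than $1000$. Let $L\geq2$ be an integer and $\beta\in[-1/2,1/2]$. Then there is a set $E$ of integers in $(-L,L)$ such that
$$\bigg\|\sum_{h\in E}e(hy)-\beta\sum_{|h|<L}\Big(1-\frac{|h|}L\Big)\chi_q(h)e(hy)\bigg\|_1\ll\Big(\frac34\Big)^l\sqrt q\,\log L.$$
\end{lem}

\begin{proof}
Call $\zeta(h)=(\chi_p(h))_{p\mid q}\in\{0,\pm1\}^l$ the pattern of $h$. For each pattern $\zeta$, choose $t_\zeta\in[0,1]$ uniformly and independently, and put
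$$E=\Big\{|h|<L:\ t_{\zeta(h)}<\tfrac12+\beta\big(1-|h|/L\big)\chi_q(h)\Big\}.$$
The expectation of $\sum_{h\in E}e(hy)$ is the required polynomial plus $\frac12\sum_{|h|<L}e(hy)$. The latter has $L^1$ norm $O(\log L)$, which is acceptable.

Write the indicator function of the pattern $\zeta$ as $\sum_{u\bmod q}T_\zeta(u)e(uh/q)$. The pattern of $h$ determines $\chi_q(h)$. So the elements of $E$ with pattern $\zeta$ are all the integers with this pattern in a union of at most two intervals, and their exponential sum is $\ll\sum_u|T_\zeta(u)|D_L(y+u/q)$. These sums are independent for different $\zeta$. By Minkowski's inequality, the standard deviation of $\sum_{h\in E}e(hy)$ is therefore
$$\ll\sum_{u\bmod q}D_L(y+u/q)\Big(\sum_\zeta|T_\zeta(u)|^2\Big)^{1/2}.$$
The quantity $\sum_u(\sum_\zeta|T_\zeta(u)|^2)^{1/2}$ is multiplicative in $q$ by the Chinese remainder theorem. For $q=p$ and $u\neq0$ we have $T_0(u)=1/p$ and $T_{\pm1}(u)=(-1\pm\chi_p(u)\sqrt p)/(2p)$, so its value is at most
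$$1+\sqrt{(p+3)/2}\leq\tfrac34\sqrt p.$$
Integrating over $y$, we see that the stated bound holds in expectation, and hence for some $E$.
\end{proof}

Define $Y$ by $Y^{k/4}=Me^{2W}$, so that $\log Y\sim4k^{1/50}$. By the prime number theorem there are distinct primes $p_1,\ldots,p_k\equiv1\pmod4$ in $[Y,(1+1/k)Y]$. Let $Q$ be their product, and note that $\log Q\ll k^{51/50}$.

Next, choose $I_1,\ldots,I_s\subset\{1,\ldots,k\}$ such that, for every non-empty $T\subset\{1,\ldots,s\}$, the symmetric difference $I_T$ of the sets $I_t$, $t\in T$, satisfies $\big||I_T|-k/2\big|\leq k^{2/3}$. As usual for linear codes, a random choice works: it fails with probability at most $2^{s+1}\exp(-2k^{1/3})$. The numbers $q_T:=\prod_{i\in I_T}p_i$ then satisfy
\begin{equation}\label{eq:qT}
\sqrt{q_T}=Me^{2W+o(k)}.
\end{equation}

Let $u$ be a uniformly random residue modulo $Q$. Put $\tilde\chi_i=\chi_{p_i}(u)$ if $p_i\nmid u$, and let $\tilde\chi_i$ be an independent fair sign otherwise. From now on, $\EE$ denotes expectation over $u$ and these signs. Set
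$$\xi_t:=\prod_{i\in I_t}\tilde\chi_i,\qquad K_T(y):=\EE\Big[F_{XQ}(y-u/Q)\prod_{t\in T}\xi_t\Big].$$
In particular, $K(y):=K_\emptyset(y)=F_X(Qy)$.

\begin{lem}\label{lem:emul}
For every non-empty $T$ and every real $\beta$ with $|\beta|\leq Me^W$, there is a set $E$ of integers in $(-XQ,XQ)$ such that
$$\Big\|\sum_{h\in E}e(hy)-\beta K_T(y)\Big\|_1\leq Me^{-k/10}.$$
\end{lem}

\begin{proof}
Write $q=q_T$. Given $u$, the expectation of $\prod_{t\in T}\xi_t$ is $\chi_q(u)$. The character $\chi_q$ is primitive and even with Gauss sum $\sqrt q$, so
$$K_T(y)=\frac1{\sqrt q}\sum_{|h|<Xq}\Big(1-\frac{|h|}{Xq}\Big)\chi_q(h)\,e(hQy/q).$$
By \eqref{eq:qT} we may apply Lemma \ref{lem:round} with $\beta/\sqrt q$ in place of $\beta$ and $L=Xq$. Multiply the resulting set by $Q/q$. The error is at most $M\exp(2W-\frac k2\log\frac43+o(k))$, and $\frac1{25}-\frac12\log\frac43<-\frac1{10}$.
\end{proof}

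\subsection{A Riesz product}

Write points of $\TT^{2s+1}$ as $x=(y,w_1,z_1,\ldots,w_s,z_s)$. With $c_0=1/(2C_0)$, let
$$r_t:=\frac{c_0}{\sqrt n}\re\sum_{i=0}^{n-1}\rho_ie(w_t+iz_t),\qquad 1\leq t\leq s.$$
These functions are independent and have the same symmetric distribution, with $|r_t|\leq1/2$ and $\int r_t^2=c_0^2/2$. We define
\begin{gather*}
\Pi_t:=\prod_{t'\leq t}(1+\xi_{t'}r_{t'}),\qquad R_t:=\EE\big[F_{XQ}(y-u/Q)\Pi_t\big],\qquad U:=K-R_s,\\
B_t:=\EE\big[F_{XQ}(y-u/Q)\xi_t\Pi_{t-1}\big],\qquad\Phi_{t,i}:=-\frac{c_0}{\sqrt n}\rho_ie(w_t+iz_t)B_t.
\end{gather*}
Since $R_0=K$ and $R_t-R_{t-1}=r_tB_t$, we have
\begin{equation}\label{eq:U}
U=\re\sum_{t=1}^s\sum_{i=0}^{n-1}\Phi_{t,i}.
\end{equation}
The function $B:=\sum_{t=1}^sR_{t-1}$ dominates $\sum_t|B_t|$. Its integral over all variables except $y$ is $sK(y)$, and $B\leq s(3/2)^sX$. Hence
\begin{equation}\label{eq:B}
\|B\|_1=s,\qquad\|B\|_2^2\leq s^2(3/2)^sX,\qquad|U|\leq B.
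\end{equation}

Put $\gamma:=\int(1+r_1)\log(1+r_1)$. Taylor's formula gives $c_0^2/6\leq\gamma\leq1/4$. Fix the signs $\xi_t$. Under the probability measure with density $\Pi_s$, the functions $\log(1+\xi_tr_t)$ are independent and bounded, and have mean $\gamma$. By Hoeffding's inequality,
\begin{equation}\label{eq:conc}
\int\Pi_s\,\mathbf 1\Big[\max_{t\leq s}|\log\Pi_t-\gamma t|>\Delta\Big]\ll s\exp(-cs^{1/3}),
\end{equation}
which is negligible.

\section{Constructing and decomposing the block}\label{sec:decomp}

\subsection{Definition of the block}

We say that $\nu\in\ZZ^{2s+1}$ has \emph{type} $(t,i)$ if its $y$-coordinate lies in $(-XQ,XQ)$ and its pair of $(w_{t'},z_{t'})$-coordinates is
\begin{itemize}
\item $(0,0)$ or $\pm(1,i')$ with $0\leq i'<n$, when $t'<t$;
\item $(1,i)$ when $t'=t$, and $(0,0)$ when $t'>t$.
\end{itemize}
Such vectors are primitive, and all frequencies of $\Phi_{t,i}$ have type $(t,i)$.

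Put $L_t=XQ(8n)^t$ and $L_*=2nL_s$, so that $\log L_*\ll k^2$. Let
$$\lambda:=(1,nL_1,L_1,\ldots,nL_s,L_s).$$
We have $XQ+2n\sum_{1\leq t'<t}L_{t'}<L_t/2$ for all $t$. Therefore $\nu\mapsto\lambda\cdot\nu$ is injective on the vectors of type $(t,i)$, and these vectors satisfy
\begin{equation}\label{eq:lambda}
|\lambda\cdot\nu-L_t(n+i)|<L_t/2.
\end{equation}
Define
$$b(t,i):=\Big\lfloor n\log\frac{L_*}{L_t(n+i)}\Big\rfloor.$$
Then $0\leq b(t,i)\leq A-n$. Moreover, $b$ is non-increasing in $i$ and takes each value at most twice.

A \emph{packet} is a triple $(d,t,i)$ with $d\in\cD$ whose \emph{time} $\sigma:=a(d)-b(t,i)$ satisfies $0\leq\sigma<n$. In this case $0\leq a(d)\leq A$. With $\theta:=e^{W/n}$, we attach to each packet the polynomial
$$\Theta_{d,t,i}:=\eps M\frac{e^v}d\theta^\sigma\Phi_{t,i}.$$
Expanding $\Pi_{t-1}$, we see that $\Theta_{d,t,i}$ is a sum of at most $(2n+1)^s$ distinct characters in the variables $w,z$, each multiplied by a function $\beta K_T(y)$ with $t\in T$, $\beta$ real and $|\beta|\leq Me^W$. Apply Lemma \ref{lem:emul} to each of these functions. This produces a set $E_{d,t,i}$ of vectors of type $(t,i)$ with
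\begin{equation}\label{eq:Gamma}
\sum_{\nu\in E_{d,t,i}}e(\nu\cdot x)=\Theta_{d,t,i}(x)+\Gamma_{d,t,i}(x),\qquad\|\Gamma_{d,t,i}\|_1\leq Me^{-k/10+o(k)}.
\end{equation}
The block is
$$\cA:=\bigcup_{\text{packets}}d\,E_{d,t,i}.$$
The union is disjoint, because $d\nu$ determines $d$ when $\nu$ is primitive, and $\nu$ determines its type. By \eqref{eq:lambda}, $\lambda$ is positive on $\cA$. Since $|\cD|\leq e^{jk}$, we have $|\cA|\leq\exp(O(k^2))$.

\subsection{Approximation of the partial sums}

For integers $0\leq\tau<n$, let
$$S_\tau(x):=\sum_{\text{packets of time}\,\leq\tau}\Theta_{d,t,i}(dx),\qquad V_\tau(x):=\re\sum_{h=1}^\infty\frac{S_\tau(hx)}h.$$

\begin{lem}\label{lem:approx}
There is a function $G\geq0$ with $\|G\|_1\ll Ck^{-3}$ and the following property. For every non-empty initial segment $\cJ$ as in Proposition \ref{prop:block}, there is a $\tau$ such that, almost everywhere,
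$$\Big|\sum_{\nu\in\cJ}f(\nu\cdot x)-V_\tau(x)\Big|\leq\theta^\tau G(x).$$
For $\cJ=\cA$ one may take $\tau=n-1$.
\end{lem}

\begin{proof}
By \eqref{eq:lambda}, an element $\nu\in\cA$ coming from a packet of time $\sigma$ satisfies
$$|n\log(\lambda\cdot\nu)-\sigma-n(v+\log L_*)|<2.$$
Let $\tau$ be the time of the last element of $\cJ$. Then the packets of time less than $\tau-3$ lie entirely in $\cJ$, and those of time greater than $\tau+3$ do not meet $\cJ$. For each $d$, at most $14$ packets remain.

For each remaining packet, the set of $\nu\in E_{d,t,i}$ with $d\nu\in\cJ$ is given by a condition $\lambda\cdot\nu\leq l$, with $0\leq l\leq L_*$. Its exponential sum equals
$$\int_\TT(\Theta_{d,t,i}+\Gamma_{d,t,i})(x+u\lambda)\sum_{h=1}^le(-hu)\,du.$$
Define $\cK\phi(x)=|\phi(x)|+\int_\TT|\phi(x+u\lambda)|D_{L_*}(u)\,du$, so that $\|\cK\phi\|_1\ll k^2\|\phi\|_1$. Since $|\Phi_{t,i}|\leq n^{-1/2}B$ and $\theta^3\leq2$, we obtain
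\begin{equation}\label{eq:G0}
\Big|\sum_{\nu\in\cJ}e(\nu\cdot x)-S_\tau(x)\Big|\ll\theta^\tau G_0(x),
\end{equation}
where
$$G_0(x)=\sum_{\text{packets}}(\cK\Gamma_{d,t,i})(dx)+\frac{Me^v}{\sqrt n}\sum_{d\in\cD}\frac{(\cK B)(dx)}d.$$
For $\cJ=\cA$ and $\tau=n-1$, the bound \eqref{eq:G0} is immediate from \eqref{eq:Gamma}.

Every packet has $d\leq e^{v+(A+1)/n}$, so the number of packets is at most $sn\,e^{v+(A+1)/n}Z=e^{v+o(k)}Z$. Also $Me^vZ\leq Ck^3/s$, by Lemma \ref{lem:div} and \eqref{eq:M}. It follows that
$$\|G_0\|_1\ll k^2Me^vZ\big(e^{-k/20}+sn^{-1/2}\big)\ll Ck^{-5}.$$
Now replace $x$ by $hx$ in \eqref{eq:G0}, divide by $h$, and recall \eqref{eq:f}. For any $h_0$, we may take $G$ to be a constant multiple of
$$\sum_{h\leq h_0}\frac{G_0(hx)}h+\sum_{\nu\in\cA}\Big|\sum_{h>h_0}\frac{e(h\nu\cdot x)}h\Big|+\sum_{\tau<n}\Big|\sum_{h>h_0}\frac{S_\tau(hx)}h\Big|.$$
Both $|\cA|$ and the sum of the absolute values of the coefficients of all the $S_\tau$ are at most $\exp(O(k^2))$. Hence the last two terms have $L^2$ norm at most $h_0^{-1/2}\exp(O(k^2))$. This is at most $1$ for a suitable $h_0$ with $\log h_0\ll k^2$, and the first term then has $L^1$ norm $O(Ck^{-3})$.
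\end{proof}

\subsection{Decomposition of $V_\tau$}

Collecting the terms of $V_\tau$ according to the value of $m=hd$, we find that
$$V_\tau(x)=\eps Me^v\sum_{m=1}^\infty\frac{\Psi_{m,\tau}(mx)}m,\qquad\Psi_{m,\tau}:=\re\sum_{\sigma=0}^\tau\theta^\sigma\sum_{t,i}\mu_m\big(\sigma+b(t,i)\big)\Phi_{t,i}.$$
Put $H_\tau=\sum_{\sigma=0}^\tau\theta^\sigma$, and note that
\begin{equation}\label{eq:H}
(\theta^\tau-1)\frac n{2W}\leq H_\tau\leq2\theta^\tau\frac nW.
\end{equation}
If $\mu_m$ were constant, then $\Psi_{m,\tau}$ would equal $H_\tau\mu_m(0)U$ by \eqref{eq:U}. Accordingly, we write
\begin{equation}\label{eq:decomp}
\eps V_\tau=Me^v(H_\tau\Omega+\Upsilon_\tau),
\end{equation}
where
$$\Omega(x):=\sum_{m=1}^\infty\frac{\mu_m(0)}mU(mx),\qquad\Upsilon_\tau(x):=\sum_{m=1}^\infty\frac{(\Psi_{m,\tau}-H_\tau\mu_m(0)U)(mx)}m.$$
These sums will be split at the points
$$m_0=Xe^{-\Delta},\quad m_1=Xe^\Delta,\quad m_2=Xe^{\gamma s-2\Delta},\quad m_3=Xe^{\gamma s+2\Delta},\quad m_4=Xe^{2s}.$$
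By \eqref{eq:g} and partial summation,
\begin{equation}\label{eq:crude}
\sum_{m\leq m_4}\frac{g(m)}m\ll k^{14},\qquad\sum_{m>m'}\frac{g(m)^2}{m^2}\ll\frac{k^{12}}{m'}.
\end{equation}

\section{Positivity of $\Omega$}\label{sec:main}

The functions $K$ and $R_s$ both have mass one. The first lives on a set of measure about $1/X$, and the second on a set which is smaller by a factor of about $e^{\gamma s}$. For $m_1<m\leq m_2$, the points $mx$ therefore typically see $K$ but not $R_s$. We now make this precise.

\begin{prop}\label{prop:Omega}
Outside a set of measure $O(k^{-1/30})$, we have $\Omega\geq\mub\gamma s/4$.
\end{prop}

\begin{proof}
Write $\beta_m=\mu_m(0)/m$, so that $0\leq\beta_m\leq g(m)/m$. All elements of $\cD$ are at most $e^{jk}=o(X)$, and hence
\begin{equation}\label{eq:mean}
\sum_{m'<m\leq m''}\beta_m=\mub\Big(\log\frac{m''}{m'}+o(1)\Big)\qquad(X\leq m'\leq m'').
\end{equation}
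Since $K\geq0$, we have $\Omega\geq\Omega_1-\Omega_2-\Omega_3+\Omega_4$, where
\begin{align*}
\Omega_1&=\sum_{m_1<m\leq m_2}\beta_mK(my),&\Omega_2&=\sum_{m\leq m_2}\beta_mR_s(mx),\\
\Omega_3&=\sum_{m_2<m\leq m_3}\beta_mR_s(mx),&\Omega_4&=\sum_{m>m_3}\beta_mU(mx).
\end{align*}

\emph{The sum $\Omega_1$.} By \eqref{eq:mean}, its mean is $\mub(\gamma s-3\Delta+o(1))$. Counting common non-zero frequencies, we see that the covariance of $K(my)$ and $K(m'y)$ is at most $2X\gcd(m,m')/\max(m,m')$. Using $2g(m)g(m')\leq g(m)^2+g(m')^2$, we can thus bound the variance of $\Omega_1$ by
$$2X\sum_{m_1<m\leq m_2}\frac{g(m)^2}{m^2}\sum_{m'\leq m_2}\frac{\gcd(m,m')}{m'}\ll k^2X\sum_{m_1<m\leq m_2}\frac{g(m)^2\mathrm d(m)}{m^2},$$
where $\mathrm d$ is the divisor function. By \eqref{eq:g}, the bound $\sum_{m\leq x}\mathrm d(m)^2\ll x\log^3x$ and the Cauchy--Schwarz inequality, this is at most $k^{O(1)}X/m_1$, which is negligible. By Chebyshev's inequality, $\Omega_1\geq\mub(\gamma s-3\Delta-2)$ outside a set of negligible measure.

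\emph{The sum $\Omega_2$.} A residue $u$ coprime to $Q$ determines the signs $\xi_t$, and hence $\Pi_s$. Let $\cB$ be the set of $x$ for which some such $u$ satisfies both $\|y-u/Q\|\leq e^{\Delta/2}/(XQ)$ and $\Pi_s\geq e^{\gamma s-\Delta}$. Since $\int\Pi_s=1$, the measure of $\cB$ is at most $2X^{-1}e^{3\Delta/2-\gamma s}$. So, outside a set of measure $2e^{-\Delta/2}$, we have $mx\notin\cB$ for all $m\leq m_2$.

The integral of $R_s$ over the complement of $\cB$ is negligible. Indeed, the residues not coprime to $Q$ contribute at most $k/Y$, the tails of the Fej\'er kernel contribute $O(e^{-\Delta/2})$, and what remains is bounded by \eqref{eq:conc}. By \eqref{eq:crude} and Markov's inequality, $\Omega_2\leq\mub$ outside a set of negligible measure.

\emph{The sum $\Omega_3$.} It is non-negative, and its mean is $\mub(4\Delta+o(1))$. Thus $\Omega_3\leq\mub\gamma s/2$ outside a set of measure $O(\Delta/s)=O(k^{-1/30})$.

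\emph{The sum $\Omega_4$.} All frequencies of $U$ are primitive. By \eqref{eq:orth}, \eqref{eq:B} and \eqref{eq:crude}, the part with $m>m_4$ has negligible $L^2$ norm. For the other part we stop the Riesz product. Let $t^\dagger$ be the first $t$ with $\Pi_t>e^{\gamma s+\Delta}$, or $t^\dagger=s$ if there is none, and put
$$U^\dagger:=K-\EE\big[F_{XQ}(y-u/Q)\Pi_{t^\dagger}\big]=-\sum_{t=1}^sr_t\,\EE\big[F_{XQ}(y-u/Q)\xi_t\Pi_{t-1}\mathbf 1_{t^\dagger\geq t}\big].$$
The factor multiplying $r_t$ depends only on $y$ and on variables of index less than $t$. So every frequency of $U^\dagger$ has a coordinate $\pm1$, and is primitive. Also
$$\|U^\dagger\|_2^2\leq\|U^\dagger\|_1\|U^\dagger\|_\infty\ll Xe^{\gamma s+\Delta}=m_3e^{-\Delta}.$$
Hence $\sum_{m_3<m\leq m_4}\beta_mU^\dagger(mx)$ has negligible $L^2$ norm, by \eqref{eq:orth} and \eqref{eq:crude}. For fixed signs $(\Pi_t)$ is a positive martingale, so
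$$\int|\Pi_s-\Pi_{t^\dagger}|\leq2\int\Pi_s\mathbf 1_{t^\dagger<s},$$
and this is negligible by \eqref{eq:conc}. Thus $\|U-U^\dagger\|_1$ is negligible, and by \eqref{eq:crude} so is the $L^1$ norm of $\sum_{m_3<m\leq m_4}\beta_m(U-U^\dagger)(mx)$. We conclude that $|\Omega_4|\leq\mub$ outside a set of negligible measure.

Together, the four estimates give $\Omega\geq\mub(\gamma s/2-3\Delta-4)\geq\mub\gamma s/4$.
\end{proof}

\section{Estimation of $\Upsilon_\tau$}\label{sec:error}

We begin with a pointwise bound. It depends on $\tau$ only through the factor $\theta^\tau$, which is why one exceptional set will serve for all partial sums.

\begin{lem}\label{lem:pointwise}
For all $m\geq1$ and $0\leq\tau<n$,
$$|\Psi_{m,\tau}-H_\tau\mu_m(0)U|\ll\theta^\tau\frac nW\,\eta(m)B.$$
\end{lem}

\begin{proof}
We prove the bound for each of the two expressions defining $\eta(m)$. Denote the first one by $\eta_1$. For fixed $\sigma$ and $t$, the sequence $i\mapsto\mu_m(\sigma+b(t,i))-\mu_m(0)$ is bounded by $\eta_1$, and it has total variation at most $\eta_1$ because $b$ is monotone in $i$. By \eqref{eq:RS} and partial summation,
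$$\sum_i\big(\mu_m(\sigma+b(t,i))-\mu_m(0)\big)\Phi_{t,i}\ll\eta_1|B_t|.$$
Summing over $t$ and $\sigma$, and using \eqref{eq:U} and \eqref{eq:H}, we get the first bound.

For the second, note that $H_\tau\mu_m(0)|U|\ll\theta^\tau(n/W)\mu_m(0)B$. Put $\psi(\sigma)=\theta^\sigma$ for $0\leq\sigma\leq\tau$, and $\psi(\sigma)=0$ otherwise. Then
$$\Psi_{m,\tau}=\re\sum_{a=0}^A\mu_m(a)\sum_t\sum_i\psi\big(a-b(t,i)\big)\Phi_{t,i}.$$
For $0<u<1$, the indices $i$ with $\psi(a-b(t,i))>u\theta^\tau$ form an interval with $O(1+(n/W)\log(1/u))$ elements. Applying \eqref{eq:RS} to this interval and integrating over $u$, we find that the innermost sum is $O(\theta^\tau W^{-1/2}|B_t|)$. Hence
$$|\Psi_{m,\tau}|\ll\theta^\tau\frac nW\cdot\frac{\sqrt W}n\sum_{a=0}^A\mu_m(a)\cdot B,$$
which completes the proof.
\end{proof}

\begin{prop}\label{prop:Upsilon}
Outside a set of measure $O(k^{-1/30})$, we have
$$|\Upsilon_\tau|\leq\frac{\gamma}{100}\,\mub s\,\theta^\tau\frac nW\qquad\text{for all }0\leq\tau<n.$$
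\end{prop}

\begin{proof}
Divide the series for $\Upsilon_\tau$ by $\theta^\tau n/W$, and split it at $m_0$ and $m_4$. It suffices to show that, outside an admissible set, each of the three parts is at most $\gamma\mub s/300$ in absolute value for all $\tau$.

Consider first $m\leq m_0$. Outside a set of measure $2e^{-\Delta/2}$, we have $\|Qmy\|>e^{\Delta/2}/X$ for all these $m$. The integral of $B$ over $\|Qy\|>e^{\Delta/2}/X$ is $O(se^{-\Delta/2})$. By \eqref{eq:crude} and Markov's inequality, it follows that $\sum_{m\leq m_0}\eta(m)B(mx)/m\leq\mub$ outside a set of negligible measure. By Lemma \ref{lem:pointwise} this is enough.

The part with $m_0<m\leq m_4$ is, for all $\tau$, at most a constant times $\sum_{m_0<m\leq m_4}\eta(m)B(mx)/m$. By Lemma \ref{lem:div}, the $L^1$ norm of this function is
$$\ll\mub k^{-1/7}\log(m_4/m_0)\|B\|_1\ll\mub k^{-1/7}s^2.$$
The exceptional set thus has measure $O(sk^{-1/7})=O(k^{-1/30})$.

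Finally, consider $m>m_4$. The functions $\Psi_{m,\tau}-H_\tau\mu_m(0)U$ have only primitive frequencies. By \eqref{eq:orth}, Lemma \ref{lem:pointwise}, \eqref{eq:B} and \eqref{eq:crude}, this part has mean square $O(k^{12}\|B\|_2^2/m_4)$ for each $\tau$. This is negligible, and remains so after summation over the $n$ values of $\tau$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Proof of Proposition \ref{prop:block}}

Outside a set of measure $O(k^{-1/30})$, the conclusions of Propositions \ref{prop:Omega} and \ref{prop:Upsilon} hold, and the function $G$ of Lemma \ref{lem:approx} is at most $\gamma C/100$. Let $\cJ$ be a non-empty initial segment, and take $\tau$ from that lemma. By \eqref{eq:decomp}, \eqref{eq:H} and \eqref{eq:M},
$$\eps\sum_{\nu\in\cJ}f(\nu\cdot x)\geq\gamma C\Big(\frac{\theta^\tau-1}8-\frac{\theta^\tau}{50}\Big)\geq\gamma C\Big(\frac{\theta^\tau}{10}-\frac18\Big)>-C.$$
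For $\cJ=\cA$ we have $\theta^\tau=\theta^{n-1}\geq e^{k/50}/2$. Since $\gamma\geq c_0^2/6$, the sum then exceeds $2Ce^{k/100}$. \qed

\subsection{From the torus to the circle}

Let $\cA$ and $\lambda$ be as in Proposition \ref{prop:block}. For a large integer $L$, put
$$\lambda^{(L)}=L^{2s+1}\lambda+(1,L,\ldots,L^{2s}).$$
For each non-zero $\nu\in\ZZ^{2s+1}$, the product $\lambda^{(L)}\cdot\nu$ is a non-zero polynomial in $L$. This has two consequences. First, for large $L$ the integers $\lambda^{(L)}\cdot\nu$, $\nu\in\cA$, are distinct, and they tend to infinity with $L$. Their order is eventually independent of $L$, and $\lambda\cdot\nu$ is non-decreasing in this order. Second, by Weyl's criterion, the image of Lebesgue measure under $\alpha\mapsto\alpha\lambda^{(L)}$ converges weakly to Haar measure on $\TT^{2s+1}$.

The set of $x$ at which all $f(\nu\cdot x)$ are finite and the inequalities of Proposition \ref{prop:block} hold is open. For large $L$, its preimage in $\TT$ therefore has measure $1-O(k^{-1/30})$. In other words, Proposition \ref{prop:block} remains true with $x$ replaced by $\alpha\in\TT$ and $\cA$ by a set of positive integers in their natural order, and the least of these integers can be made as large as we please.

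\subsection{Conclusion}

Fix $\eps\in\{\pm1\}$ and a large number $C_1$, and define
$$k_i=\lfloor(\log C_i)^{50/51}\rfloor,\qquad C_{i+1}=C_ie^{k_i/100}.$$
The differences $(\log C_{i+1})^{1/51}-(\log C_i)^{1/51}$ tend to $1/5100$. Hence $k_i\gg i^{50}$ for large $i$, and $\sum_ik_i^{-1/30}<\infty$. For each $i$, choose a block of integers with parameter $C_i$ lying to the right of the previous block. Let $a_1<a_2<\cdots$ be the union of the blocks.

By the Borel--Cantelli lemma, almost every $\alpha$ is irrational and belongs to only finitely many of the exceptional sets. Fix such an $\alpha$, and suppose that $a_N$ lies in the $i$th block, with $i$ large. Consider the contributions of the blocks to $\eps\sum_{r\leq N}f(a_r\alpha)$. The $i$th block contributes more than $-C_i$, the preceding one more than $2C_i$, and all but a bounded number of the others contribute a positive amount. Therefore
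$$-\eps\log P_N(\alpha)=\eps\sum_{r\leq N}f(a_r\alpha)\geq C_i/2$$
for large $i$. Moreover $N\leq i\exp(O(k_i^2))$, so that $\sqrt{\log N}\ll k_i=o(\log C_i)$. It follows that $-\eps\log P_N(\alpha)\geq e^{\sqrt{\log N}}$ for all large $N$. The choices $\eps=1$ and $\eps=-1$ give the two assertions of Theorem \ref{thm:main}. \qed

\section{Concluding remarks}\label{sec:remarks}

We have made no attempt to optimize the exponents, and we do not know how fast $\log P_N$ can tend to $\pm\infty$ almost everywhere.

The passage from the torus to the circle is qualitative, so the proof gives no bound on the growth of $(a_r)$. It would be interesting to know whether \eqref{eq:osc} holds almost everywhere for all sequences of polynomial growth, or at least for all sequences of positive density.

\end{document}
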